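\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\exc}{ex}
\DeclareMathOperator{\viol}{viol}

\title{The satisfiability threshold of random coset constraints\\ over finite groups and rings}
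\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the satisfiability threshold of random constraint satisfaction problems whose constraints are cosets of subgroups of $\Gamma^k$, where $\Gamma$ is any finite group, abelian or not. The threshold is given by an explicit finite-dimensional variational problem over distributions on the subgroups of $\Gamma$. Below it, all but $o(n)$ of the constraints can be satisfied simultaneously. Above it, every assignment violates a positive fraction of them. Under an extendability condition, which excludes obstructions such as short cycles, it is a sharp threshold for exact satisfiability.

Random linear equations with independent coefficients meet this condition. We thereby obtain the value of the threshold over every finite commutative ring, together with the exponential growth rate of the kernel of the coefficient matrix. This solves two problems of Gao and Morrison and confirms their sharp threshold conjecture. We also show that, in the linear regime, no ring has a threshold below that of random $k$-XORSAT.
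\end{abstract}

\section{Introduction}

A random constraint satisfaction problem (CSP) imposes $m$ independent random constraints on $n$ variables, with each constraint reading $k$ of the variables. As $m/n$ grows, such an instance typically passes abruptly from satisfiable to unsatisfiable. One may ask whether this transition has a limiting location, and what that location is. The first question was recently settled for random $k$-SAT by Carenini~\cite{Car} (see also~\cite{OAI}), and for NAE-SAT and hypergraph $2$-colouring by Zakharov~\cite{Zak}. Formulas for the location are rarer. One is known for $k$-SAT when $k$ is large~\cite{DSS}. Another is known for linear equations, first over $\FF_2$~\cite{DM,DGMMPR,PS} and then over all finite fields~\cite{ACGM}.

To describe the latter result, let $P$ and $Q$ be distributions on a finite commutative ring $R$, and let $k\ge3$. Consider $m$ independent equations
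\begin{equation}\label{eq:system}
r_1x_{v_1}+\dots+r_kx_{v_k}=b .
\end{equation}
Here $(v_1,\dots,v_k)$ is a uniformly random tuple of distinct elements of $[n]$, each $r_i$ has law $P$, the right hand side $b$ has law $Q$, and all these choices are independent. We write the resulting system as $\mathbf Bx=\mathbf b$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[\cite{ACGM}]\label{thm:field}
Let $z_d$ be the largest root of $z=1-\exp(-dz^{k-1})$ in $[0,1]$, and put
\[
d_k=\inf\{d>0:\ z_d-dz_d^{k-1}+(1-1/k)dz_d^k<0\}.
\]
Suppose that $R$ is a finite field, $0\notin\supp P$, $Q$ is uniform, and $km/n\to d$. Then $\mathbf Bx=\mathbf b$ is a.a.s.\ satisfiable if $d<d_k$ and a.a.s.\ unsatisfiable if $d>d_k$.
\end{theorem}

Gao and Morrison~\cite{GM} took up the case of a general ring. They showed that the threshold is finite and of linear order exactly when the following two conditions hold. (The first is a restatement of their condition $\ell(P,Q)=\infty$; see Section~\ref{sec:rings}.)
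\begin{description}
\item[(R1)] There are ideals $I\supseteq\supp Q$ and $J$ such that $rJ=I$ for every $r\in\supp P$.
\item[(R2)] No $\sigma\in R$ satisfies $(r_1+\dots+r_k)\sigma=b$ for all $r_i\in\supp P$ and $b\in\supp Q$.
\end{description}
In this regime they proved that the threshold is still $d_k$ if $R$ is principal. For one family of distributions on the nonprincipal ring $\FF_q[X,Y]/(X^2,Y^2)$ they computed a different value, which depends on $P$. They conjectured that there is always a sharp threshold~\cite[Conjecture 1.11]{GM}, and asked for its value~\cite[Problem 1.14]{GM} and for the growth rate of $|\ker\mathbf B|$~\cite[Problem 1.15]{GM}.

We answer these questions as a special case of a theorem that requires neither a ring nor commutativity. The solutions of~\eqref{eq:system} form a coset of a subgroup of $R^k$. CSPs whose constraints are arbitrary cosets in a power of a finite group are the subgroup problems of Feder and Vardi~\cite{FV}, one of the basic classes of polynomial-time solvable CSPs. We locate the threshold for this entire class.

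Our model is as follows. Fix a finite group $\Gamma$, an integer $k\ge2$, and a distribution $\mu$ on left cosets $C=gH$ of subgroups $H\le\Gamma^k$. The subgroup $H=C^{-1}C$ is determined by $C$. We say that $H$ \emph{occurs} if one of its cosets lies in $\supp\mu$. A random constraint $a$ consists of a uniformly random $k$-tuple $\partial a$ of distinct elements of $[n]$ and an independent coset $C_a=g_aH_a$ with law $\mu$. It is satisfied by $x\in\Gamma^n$ if $x_{\partial a}\in C_a$. Since $\partial a$ is listed in random order, we may and do assume that $\mu$ is invariant under permutations of the $k$ coordinates. Let $\F(n,m)$ be the instance formed by $m$ independent random constraints.

For an instance $F$, let $\viol(F)$ be the least number of constraints violated by an assignment. The \emph{kernel} of $F$ is the group
\[
K(F)=\{x\in\Gamma^n:\ x_{\partial a}\in H_a\text{ for every constraint }a\}.
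\]
The set of solutions of $F$ is either empty or a left coset of $K(F)$.

\subsection{Main results}

Let $\cL$ be the set of subgroups of $\Gamma$, and write $1$ for the trivial one. If $\Gamma$ is a module and every $H$ that occurs is a submodule of $\Gamma^k$, we may instead let $\cL$ be the set of submodules. All statements and proofs apply to either choice. For $U_1,\dots,U_k\in\cL$ put
\begin{align*}
M(H;U_2,\dots,U_k)&=\{x_1:\ x\in H,\ x_i\in U_i\text{ for all }i\ge2\}\in\cL,\\
c(H;U_1,\dots,U_k)&=\log\big[\,U_1\times\dots\times U_k:\ H\cap(U_1\times\dots\times U_k)\big].
\end{align*}

\begin{definition}\label{def:B}
Let $\pi$ be a distribution on $\cL$ and let $d>0$. Sample $U_1,\dots,U_k$ from $\pi$ and $gH$ from $\mu$, all independently. Let $\hat\pi$ be the law of $M(H;U_2,\dots,U_k)$. Let $T_d\pi$ be the law of the intersection of $\Po(d)$ independent samples from $\hat\pi$, the empty intersection being $\Gamma$. Set
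\begin{align*}
\cB_d(\pi)&=\E_{U\sim T_d\pi}\log|U|-d\,\E\, c(H;1,U_2,\dots,U_k)+d(1-1/k)\,\E\, c(H;U_1,\dots,U_k),\\
\Phi(d)&=\max\{\cB_d(\pi):\ T_d\pi=\pi\}.
\end{align*}
A fixed point of $T_d$ attaining this maximum is called optimal at $d$.
\end{definition}

The fixed points form a compact subset of a simplex, and this set is nonempty by Brouwer's theorem. So the maximum exists. Definition~\ref{def:B} involves only the subgroups $H$. The cosets enter through the next definition.

\begin{definition}\label{def:beta}
A subgroup $N\in\cL$ is admissible if there is a $\sigma\in\Gamma$ such that $C\cap(\sigma N)^k\ne\emptyset$ for every $C\in\supp\mu$. With $\sup\emptyset=0$, define
\[
\beta=\sup\{d>0:\ \text{some optimal fixed point at $d$ is supported on admissible subgroups}\}.
\]
\end{definition}

Call $N\in\cL$ \emph{stable} if, for every $H$ that occurs, $H\cap N^k$ projects onto $N$ in each coordinate. Call it \emph{$2$-extendable} if, for every $H$ that occurs, $H\cap N^k$ projects onto $N\times N$ in each pair of coordinates. One part of our main theorem uses the following condition.
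\begin{description}
\item[(E)] Every stable admissible $N\in\cL$ is $2$-extendable.
\end{description}

\begin{theorem}\label{thm:main}
Let $\Gamma$, $k$ and $\mu$ be arbitrary, and suppose that $km/n\to d\in(0,\infty)$.
\begin{enumerate}[(a)]
\item If $d<\beta$, then $\viol(\F(n,m))/n\to0$ in probability.
\item If $d<\beta$ and {\bf (E)} holds, then $\F(n,m)$ is a.a.s.\ satisfiable.
\item If $d>\beta$, then there is a $\gamma>0$ such that a.a.s.\ $\viol(\F(n,m))\ge\gamma n$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} Part (b) needs some hypothesis. Random $2$-XORSAT has $\beta=1$, but for $0<d<1$ short cycles make it unsatisfiable with probability bounded away from zero~\cite{CD}. Condition {\bf (E)} holds for linear equations with i.i.d.\ coefficients and $k\ge3$ over any finite module (Section~\ref{sec:rings}). It also holds in nonabelian models. For instance, suppose that $|\Gamma|$ is coprime to $(k-1)!$ and that each $H$ contains, in some order of the coordinates, all the progressions $(g,gh,\dots,gh^{k-1})$. Then every subgroup is $2$-extendable.

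\medskip
The quantity $\Phi(d)$ has a direct meaning.

\begin{theorem}\label{thm:kernel}
If $km/n\to d\in(0,\infty)$, then $n^{-1}\log|K(\F(n,m))|\to\Phi(d)$ in probability.
\end{theorem}

\subsection{Linear equations over rings}

For equations over a finite commutative ring $R$, let $\pi$ range over distributions on the ideals of $R$. Let $U_1,\dots,U_k$ be independent samples from $\pi$, independent of $(r_1,\dots,r_k)$. The fixed point equation becomes
\begin{equation}\label{eq:ringfp}
\pr[U_1\supseteq J]=\exp\big(-d\,\pr[r_1J\not\subseteq r_2U_2+\dots+r_kU_k]\big)\qquad\text{for every ideal }J,
\end{equation}
and at a fixed point
\begin{equation}\label{eq:ringB}
\cB_d(\pi)=\E\log|U_1|-d\,\E\log\Big|\sum_{i=2}^kr_iU_i\Big|+d(1-1/k)\,\E\log\Big|\sum_{i=1}^kr_iU_i\Big|.
\end{equation}
An ideal $N$ is admissible if there is a $\sigma\in R$ such that
\begin{equation}\label{eq:ringadm}
b-\sigma\sum_{i=1}^kr_i\in\sum_{i=1}^kr_iN\qquad\text{for all }r_1,\dots,r_k\in\supp P\text{ and }b\in\supp Q.
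\end{equation}

\begin{theorem}\label{thm:rings}
Let $R$ be any finite commutative ring and let $k\ge3$.
\begin{enumerate}[(a)]
\item If $km/n\to d\in(0,\infty)$, then $n^{-1}\log|\ker\mathbf B|$ converges in probability to the maximum of~\eqref{eq:ringB} over the solutions of~\eqref{eq:ringfp}. This holds for any permutation-invariant law of $(r_1,\dots,r_k)$.
\item Assume {\bf (R1)} and {\bf (R2)}. Let $\beta$ be the supremum of those $d$ for which some maximiser in (a) is supported on ideals satisfying~\eqref{eq:ringadm}. Then $d_k\le\beta<\infty$, and for every fixed $\eps>0$,
\[
\lim_{n\to\infty}\pr[\mathbf Bx=\mathbf b\text{ is satisfiable}]=\begin{cases}1&\text{if }m<(\beta-\eps)n/k,\\0&\text{if }m>(\beta+\eps)n/k.\end{cases}
\]
\end{enumerate}
\end{theorem}

Thus the threshold is determined by the way the coefficients act on the lattice of ideals, and it depends on $Q$ only through $\supp Q$. The value $d_k$, attained by principal rings~\cite[Theorem 1.7]{GM}, is the smallest possible. In specific cases the variational problem can be very small.

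\begin{example}\label{ex:XY}
Let $R=\FF_q[X,Y]/(X^2,Y^2)$. Let $P$ be any distribution on the nonzero elements of $\FF_qX+\FF_qY$, and let $p_\ell$ be the mass it gives to the line $\ell$ through the origin of this plane. Suppose that $\supp Q\subseteq\FF_qXY$ has at least two elements. Put
\begin{align*}
D(y)&=2e^{-y}+\sum_\ell\big(e^{-(1-p_\ell)y}-e^{-y}\big),\\
\varphi_d(z)&=D(dz^{k-1})+dz^{k-1}-d(1-1/k)z^k-d/k.
\end{align*}
Then $\beta=\sup\{d>0:\varphi_d(z)\le\varphi_d(0)\text{ for all }z\in[0,1]\}$.
\end{example}

When $P$ is supported on $\{X,Y\}$, the function $\varphi_d$ is the one found in~\cite[Theorem 1.12]{GM}.

\subsection{Other related work}

Over fields, the rank of sparse random matrices with prescribed degrees was determined in~\cite{CEGHR}, confirming a prediction of Lelarge~\cite{Lel}, and a condition for full rank was given in~\cite{CGHLMR}. Equations over finite abelian groups that are uniquely extendable were treated in~\cite{ACGM,GM2}, where the threshold is again $d_k$. The functional $\cB_d$ is the Bethe functional of the cavity method. For random factor graphs satisfying a convexity condition, formulas of this kind were proved in~\cite{CKPZ}. For a sparse inference problem without convexity, Dominguez and Mourrat~\cite{DoMo} showed that the limit, if it exists, is the value of such a functional at some fixed point.

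Several of our tools have precedents. The upper bound in Theorem~\ref{thm:kernel} combines the Aizenman--Sims--Starr scheme~\cite{ASS} with pinning~\cite{Mon,CKPZ}, as in~\cite{ACGM}. The excess defined in Section~\ref{sec:models} is a group analogue of Friedman's excess of a sheaf on a graph~\cite{Fri}, and over a field it gives the matching bound of~\cite{Lel}. Lemma~\ref{lem:flow} parallels the monotonicity of the potential along density evolution in coding theory~\cite{KYMP}. The property proved in Lemma~\ref{lem:endo} is a form of endogeny in the sense of Aldous and Bandyopadhyay~\cite{AB}.

\subsection{Open problems}

Without {\bf (E)}, Theorem~\ref{thm:main} leaves open whether the last $o(n)$ constraints can be satisfied.

\begin{problem}
For general $\mu$ and $d<\beta$, does the probability of satisfiability converge to a positive limit?
\end{problem}

\begin{problem}
Characterise the triples $(R,P,Q)$ for which $\beta=d_k$.
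\end{problem}

\section{Random models and basic estimates}\label{sec:models}

Throughout, $L=\log|\Gamma|$. For a subgroup $K\le\Gamma^n$ and $S\subseteq[n]$, we write $K_S$ for the projection of $K$ to the coordinates in $S$, and $K_v$ for $K_{\{v\}}$. For $U,V\in\cL$ let $\iota(U,V)=\log[U:U\cap V]$, and extend $\iota$ bilinearly to signed measures on $\cL$.

We identify $W=(W_v)_{v\in[n]}\in\cL^n$ with the subgroup $\prod_vW_v$ of $\Gamma^n$. Its \emph{excess} in an instance $F$ is
\[
\exc(W)=\sum_{v}\log|W_v|-\sum_{a}c(H_a;W_{\partial a}).
\]
For $N\in\cL$, let $\nu_N(F)$ be the maximum of $\exc(W)$ over those $W$ with $W_v\supseteq N$ for all $v$. The group $W$ acts by left multiplication on the set of cosets
\[
\cX_a=\{w_{\partial a}H_a:\ w\in W\},\qquad\text{and}\qquad\log|\cX_a|=c(H_a;W_{\partial a}).
\]

\begin{lemma}\label{lem:index}
\begin{enumerate}[(a)]
\item If $U'\subseteq U$ and $V'\subseteq V$, then $|U\cap V|\,|U'\cap V'|\ge|U\cap V'|\,|U'\cap V|$.
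\item $c(H;U_1,\dots,U_k)=c(H;1,U_2,\dots,U_k)+\iota\big(U_1,M(H;U_2,\dots,U_k)\big)$.
\item $\log|K(F)|\ge\nu_N(F)$ for every $F$ and $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the subgroups $A=U\cap V'$ and $B=U'\cap V$ lie in $U\cap V$ and meet in $U'\cap V'$, and $|A||B|=|AB||A\cap B|$. For (b), project $H\cap\prod_iU_i$ to its first coordinate. The image is $U_1\cap M(H;U_2,\dots,U_k)$ and the kernel is $H\cap(1\times U_2\times\dots\times U_k)$. For (c), the group $K(F)\cap W$ is the stabiliser in $W$ of the point $(H_a)_a\in\prod_a\cX_a$. Its index in $W$ is therefore at most $\prod_a|\cX_a|$.
\end{proof}

By Lemma~\ref{lem:index}(b),
\begin{equation}\label{eq:B2}
\cB_d(\pi)=\E_{U\sim T_d\pi}\log|U|+d\,\iota(\pi,\hat\pi)-\frac dk\,\E\, c(H;U_1,\dots,U_k).
\end{equation}

Write $\pi\preceq\pi'$ if there is a coupling of $U\sim\pi$ and $U'\sim\pi'$ with $U\subseteq U'$. This order is preserved under limits. Increasing sequences converge, since the numbers $\pi\{U:U\supseteq V\}$ for $V\in\cL$ determine $\pi$. As $M$ is increasing in each $U_i$,
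\begin{equation}\label{eq:mono}
\pi\preceq\pi'\text{ and }d'\le d\quad\Longrightarrow\quad\hat\pi\preceq\hat\pi'\text{ and }T_d\pi\preceq T_{d'}\pi'.
\end{equation}

\begin{lemma}\label{lem:supp}
Suppose that $T_d\pi=\pi$. Then $\supp\pi$ contains $\Gamma$, and is closed under intersections and under $M(H;\cdot)$ for every $H$ that occurs. Its least element $N(\pi)$ is stable.
\end{lemma}
\begin{proof}
The support of $T_d\pi$ consists of all intersections of members of $\supp\hat\pi$, including the empty intersection. This gives the first assertion. For $N=N(\pi)$ it follows that $M(H;N,\dots,N)\supseteq N$. So $H\cap N^k$ projects onto $N$ in the first coordinate, and in the others by permutation invariance.
\end{proof}

We also use a Poisson model. Let $\G(n,\lambda)$ contain, independently for each $k$-tuple of distinct variables and each coset $C$, a $\Po(\lambda\mu(C))$ number of constraints with that tuple and that coset. Equivalently, it consists of $\Po(\lambda n(n-1)\cdots(n-k+1))$ independent random constraints. Its restriction to the first $n'$ variables is distributed as $\G(n',\lambda)$.

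Adding a constraint lowers each of $\log|K|$ and $\nu_N$ by an amount in $[0,kL]$. Hence $\log|K(\F(n,m))|$ is within $o(n)$ of its mean a.a.s., by Azuma's inequality. Moreover, if $km/n\to d$ and $kn^{k-1}\lambda\to t$, then the mean of either quantity differs by at most $|d-t|Ln+o(n)$ between $\F(n,m)$ and $\G(n,\lambda)$.

\section{Overview of proofs}

\subsection{Theorem~\ref{thm:kernel}}

After a bounded number of variables are pinned to the identity, the projections of the kernel to a few random coordinates are nearly independent. Their empirical distribution is then close to a fixed point of $T_d$, and adding one variable at a time gives the upper bound $\Phi(d)$.

A matching lower bound usually comes from interpolation, which needs convexity. For a chain of subgroups, such as the ideals of a local principal ring, the matrix $(\log|U\cap V|)_{U,V}$ is positive semidefinite. This fails already for $\FF_2^2$: give weight $1$ to each line, $-1$ to the whole group and $-2$ to the trivial group.

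We use monotonicity in its place. Given a fixed point $\pi$, we lower the density slightly and iterate the recursion from $\pi$. This enlarges the subgroups and does not decrease the Bethe functional. By Russo's formula, at almost every density the resulting fixed point forgets its boundary condition on the limiting tree. It can therefore be computed by a local rule in the random instance. The outcome is a product subgroup $W$, with $W_v\supseteq N(\pi)$ for all $v$, whose excess is nearly $n\cB_d(\pi)$.

\subsection{Theorems~\ref{thm:main} and~\ref{thm:rings}}

If $\pi$ is optimal, then $W$ accounts for almost all of the kernel. So the orbit of $(H_a)_a$ under $W$ fills $\prod_a\cX_a$ up to a factor $e^{o(n)}$. We deduce that, at any smaller density, all but $o(n)$ of the constraints can be repaired one at a time without disturbing any other. Admissibility of $N(\pi)$ guarantees that the target cosets lie in the sets $\cX_a$. Under {\bf (E)}, the exceptional constraints can be solved first, by peeling.

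Suppose instead that no optimal fixed point is supported on admissible subgroups. Then every coset of the pinned kernel confines a linear number of variables to one coset of an inadmissible subgroup. A few more constraints then destroy all near-solutions.

Theorem~\ref{thm:rings} is a specialisation of these results, apart from the bound $\beta\ge d_k$. That bound comes from comparing the excesses of $W$ and $W+J$ along a matching.

\section{Size of the kernel: proof of Theorem~\ref{thm:kernel}}\label{sec:kernel}

Fix $d>0$ and suppose that $km/n\to d$. The lower bound is the following statement, which we need in this stronger form in Section~\ref{sec:sat}.

\begin{proposition}\label{prop:lower}
If $T_d\pi=\pi$, then $\liminf_{n\to\infty} n^{-1}\E\,\nu_{N(\pi)}(\F(n,m))\ge\cB_d(\pi)$.
\end{proposition}

For the upper bound, let $\lambda_n=d/(kn^{k-1})$ and $\G_n=\G(n,\lambda_{n+1})$. Write
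\[
K^j(F)=\{x\in K(F):\ x_1=\dots=x_j=1\}.
\]
Fix an integer $\Theta\ge1$, and let $\theta$ be uniform on $\{0,\dots,\Theta-1\}$ and independent of everything else. Let $\omega_n$ be the empirical distribution of the $n$ subgroups $K^\theta(\G_n)_v$, and put
\[
Z_n=\E\log|K^\theta(\G(n,\lambda_n))|.
\]
We write $o_\Theta(1)$ for a quantity whose absolute value tends to zero under $\lim_{\Theta\to\infty}\limsup_{n\to\infty}$, and $\|\cdot\|$ for the Euclidean norm.

\begin{proposition}\label{prop:upper}
\begin{enumerate}[(a)]
\item $\E\|T_d\omega_n-\omega_n\|=o_\Theta(1)$.
\item $Z_{n+1}-Z_n=\E\,\cB_d(\omega_n)+o_\Theta(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
By compactness, for every $\eps>0$ there is an $A$ such that $\cB_d(\pi)\le\Phi(d)+\eps+A\|T_d\pi-\pi\|$ for all $\pi$. So Proposition~\ref{prop:upper}(a) gives
\begin{equation}\label{eq:plus}
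\E\big(\cB_d(\omega_n)-\Phi(d)\big)_+=o_\Theta(1).
\end{equation}
Pinning changes $\log|K|$ by at most $\Theta L$, and so $Z_n=\E\log|K(\F(n,m))|+o(n)$ for fixed $\Theta$. Summing Proposition~\ref{prop:upper}(b) over $n$ and letting $\Theta\to\infty$, we obtain
\[
\limsup_{n\to\infty} n^{-1}\E\log|K(\F(n,m))|\le\Phi(d).
\]
Together with Proposition~\ref{prop:lower} and Lemma~\ref{lem:index}(c), this shows that for every optimal $\pi$,
\begin{equation}\label{eq:tight}
\E\log|K(\F(n,m))|=n\Phi(d)+o(n),\qquad\E\,\nu_{N(\pi)}(\F(n,m))=n\Phi(d)+o(n).
\end{equation}
The theorem follows by concentration.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

We rely on two lemmas, whose proofs are given in the next subsection.

\begin{lemma}\label{lem:flow}
If $\pi\preceq T_t\pi$, then $\cB_t(\pi)\le\cB_t(T_t\pi)$.
\end{lemma}

Let $\pi$ be a fixed point of $T_d$ and let $0<t<d$. By~\eqref{eq:mono} we have $\pi\preceq T_t\pi$, so the iterates $T_t^j\pi$ increase to a fixed point $\pi_t$ of $T_t$. By~\eqref{eq:mono} and Lemma~\ref{lem:flow},
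\begin{equation}\label{eq:pit}
\pi\preceq\pi_t\preceq\pi_s\quad\text{for }0<s<t,\qquad\text{and}\qquad\cB_t(\pi_t)\ge\cB_t(\pi).
\end{equation}

Let $\cT$ be the following random tree. Its root is a variable, in generation $0$. Each variable in generation $i-1$ independently has $\Po(t)$ child constraints, which belong to generation $i$. Each constraint carries an independent subgroup $H$ drawn according to $\mu$. It has its parent in the first position, and $k-1$ child variables, also of generation $i$, in the other positions.

Given subgroups $\xi=(\xi_u)$ on the variables of generation $j$, we evaluate towards the root. A constraint receives $M(H;\cdot)$ applied to the values of its children, and a variable receives the intersection of the values of its children. Let $f_j(\cT,\xi)$ be the value at the root. If the $\xi_u$ are i.i.d.\ with law $\pi'$, then $f_j(\cT,\xi)$ has law $T_t^j\pi'$.

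\begin{lemma}\label{lem:endo}
Given $\cT$, let $\xi$ and $\xi'$ be independent families of i.i.d.\ samples from $\pi_t$. For almost every $t\in(0,d)$,
\[
\eta_j:=\pr[f_j(\cT,\xi)\ne f_j(\cT,\xi')]\longrightarrow0\qquad\text{as }j\to\infty.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix a $t$ for which Lemma~\ref{lem:endo} holds, fix $j\ge1$, and let $\G=\G(n,t/(kn^{k-1}))$. We use the standard fact that the depth-$2j$ neighbourhoods of any bounded number of given variables in the factor graph of $\G$ converge jointly, in total variation, to independent copies of the first $j$ generations of $\cT$. Here the coordinates of each constraint are reordered so that its parent comes first.

If the neighbourhood of $v$ is a tree, let $W_v$ be the value of $f_j$ on that tree, with boundary values sampled from $\pi_t$ independently for each $v$. Otherwise let $W_v=\Gamma$. By Lemma~\ref{lem:supp}, every $W_v$ lies in $\supp\pi_t$. Since $\pi\preceq\pi_t$, it follows that $W_v\supseteq N(\pi)$ for all $v$. Also
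\begin{equation}\label{eq:vertex}
n^{-1}\E\sum_v\log|W_v|\longrightarrow\E_{U\sim\pi_t}\log|U|.
\end{equation}

We turn to the constraints. By the Mecke formula for Poisson processes, $n^{-1}\E\sum_ac(H_a;W_{\partial a})$ converges to $(t/k)\,\E\,c(H;W_{v_1},\dots,W_{v_k})$. The last expectation refers to the tree formed by $k$ independent copies of $\cT$, with roots $v_1,\dots,v_k$, joined by one more constraint with subgroup $H$.

Put fresh samples from $\pi_t$ on generation $j$ of each of the $k$ copies, and evaluate within each copy. The resulting values $U_1,\dots,U_k$ at the roots are i.i.d.\ with law $\pi_t$, and independent of $H$. Let $M_i$ be the set of $i$th coordinates of those $x\in H$ with $x_l\in U_l$ for all $l\ne i$, and let $U_i^+=U_i\cap M_i$.

Let $\cT_i^+$ be the joined tree, rooted at $v_i$. Then $U_i^+=f_j(\cT_i^+,\xi)$, where $\xi$ lists the values just computed on generation $j$ of $\cT_i^+$. As $\pi_t$ is a fixed point, these values are i.i.d.\ with law $\pi_t$, given the first $j$ generations of $\cT_i^+$. The subgroup $W_{v_i}$ is the same function evaluated at an independent boundary condition. The tree $\cT_i^+$ is a copy of $\cT$ with one extra constraint at the root, so its law has density $\deg(\text{root})/t$ with respect to that of $\cT$. By the Cauchy--Schwarz inequality,
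\[
\pr[W_{v_i}\ne U_i^+]\le\sqrt{(1+1/t)\,\eta_j}.
\]
Since $H\cap\prod_iU_i^+=H\cap\prod_iU_i$, we have
\[
c(H;U_1^+,\dots,U_k^+)=c(H;U_1,\dots,U_k)-\sum_{i=1}^k\iota(U_i,M_i),
\]
and $\E\,\iota(U_i,M_i)=\iota(\pi_t,\hat\pi_t)$. Combining these facts with~\eqref{eq:vertex} and~\eqref{eq:B2} gives
\[
\lim_{j\to\infty}\lim_{n\to\infty}n^{-1}\E\exc(W)=\cB_t(\pi_t).
\]
By~\eqref{eq:pit} and the comparison of models in Section~\ref{sec:models},
\[
\liminf_{n\to\infty}n^{-1}\E\,\nu_{N(\pi)}(\F(n,m))\ge\cB_t(\pi)-(d-t)L.
\]
Now let $t$ increase to $d$ through values for which Lemma~\ref{lem:endo} holds.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:flow} and~\ref{lem:endo}}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For $s\in[0,1]$ let $\tau_s=(1-s)\pi+sT_t\pi$, and let a prime denote differentiation in $s$. The family $\tau_s$ is increasing, and hence so is $\hat\tau_s$. Moreover
\begin{equation}\label{eq:sub}
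\tau_s\preceq T_t\pi\preceq T_t\tau_s.
\end{equation}

We differentiate the three terms of~\eqref{eq:B2}. The law $T_t\tau_s$ is that of the intersection of the points of a Poisson process on $\cL$ with intensity $t\hat\tau_s$. Adding a point $V$ changes the logarithm of the size of the intersection $U$ by $-\iota(U,V)$. So the first term has derivative $-t\,\iota(T_t\tau_s,\hat\tau_s')$. The second has derivative $t\,\iota(\tau_s',\hat\tau_s)+t\,\iota(\tau_s,\hat\tau_s')$. The third has derivative $-t\,\iota(\tau_s',\hat\tau_s)$, by permutation invariance, Lemma~\ref{lem:index}(b), and the fact that $\tau_s'$ has total mass zero. Since $\hat\tau_s'$ also has total mass zero, we obtain
\[
\frac{\partial}{\partial s}\cB_t(\tau_s)=t\sum_{U,V\in\cL}(T_t\tau_s-\tau_s)(U)\,\hat\tau_s'(V)\log|U\cap V|.
\]
Replace $\hat\tau_s'$ by $\hat\tau_{s+\eps}-\hat\tau_s$, where $\eps>0$. The sum is then nonnegative, by Lemma~\ref{lem:index}(a) applied to independent monotone couplings for~\eqref{eq:sub} and for $\hat\tau_s\preceq\hat\tau_{s+\eps}$. Dividing by $\eps$ and letting $\eps\to0$ shows that the derivative is nonnegative.
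\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:endo}]
By~\eqref{eq:pit}, the function $g(t)=\E_{U\sim\pi_t}\log|U|$ is nonincreasing. It therefore has a finite derivative at almost every $t$. Fix such a $t$, and consider the smooth function
\[
g_j(t_1,\dots,t_j)=\E_{U\sim T_{t_1}\cdots T_{t_j}\pi_t}\log|U|.
\]
Let $\chi_i=-\frac{\partial g_j}{\partial t_i}(t,\dots,t)$. This is nonnegative by~\eqref{eq:mono}. It does not depend on $j\ge i$, because $T_t\pi_t=\pi_t$. For $s<t$ we have $T_s^j\pi_t\preceq T_s^j\pi_s=\pi_s$. Thus $g_j(s,\dots,s)\le g(s)$, with equality at $s=t$. Comparing left derivatives at $t$ gives
\[
\chi_1+\dots+\chi_j\le-g'(t)\qquad\text{for every }j.
\]
In particular $\chi_j\to0$.

Call a constraint of generation $j$ \emph{pivotal} if deleting it changes $f_j(\cT,\xi)$. Deletion can only enlarge this subgroup, so deleting a pivotal constraint at least doubles its size. Lowering $t_j$ from $t$ to $(1-\eps)t$ amounts to deleting each constraint of generation $j$ independently with probability $\eps$. The number of these constraints has finite mean, so we may differentiate at $\eps=0$ (Russo's formula) to get
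\[
t\chi_j\ge(\log2)\,\E\,\#\{\text{pivotal constraints}\}.
\]

Now pass from $\xi$ to $\xi'$ in steps, changing the values below one constraint $a$ of generation $j$ at each step. Given $\cT$, every intermediate boundary condition has the same law as $\xi$. The boundary conditions before and after the step at $a$ give the same value at the root once $a$ is deleted. So if this step changes the root, then $a$ is pivotal before it or after it. Therefore $\eta_j\le2t\chi_j/\log2\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

In this subsection $K^j$ stands for $K^j(\G_n)$. Say that a set $S$ of variables \emph{splits} if $K^\theta_S=\prod_{v\in S}K^\theta_v$.

\begin{claim}\label{claim:pin}
Let $\ell\le n-\Theta$. A uniformly random $\ell$-subset of $\{\theta+1,\dots,n\}$ fails to split with probability at most $\ell^2L/(\Theta\log2)$.
\end{claim}
\begin{proof}
Let $h_j=\E\log|K^j_{j+1}|=\E\log[K^j:K^{j+1}]$. The law of $\G_n$ is invariant under permutations of the variables. Hence $L\ge h_0\ge h_1\ge\dots\ge0$, and we may take $S=\{\theta+1,\dots,\theta+\ell\}$. As $|K^\theta_S|=[K^\theta:K^{\theta+\ell}]$,
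\[
\E\log\Big[\prod_{v\in S}K^\theta_v:K^\theta_S\Big]=\sum_{i=0}^{\ell-1}\E(h_\theta-h_{\theta+i})\le\sum_{i=0}^{\ell-1}\frac{iL}{\Theta}\le\frac{\ell^2L}{\Theta}.
\]
The index is at least $2$ when $S$ does not split.
\end{proof}

Below we add to $\G_n$ at most two variables and a Poisson number of constraints with bounded mean. Up to an error of $O(1/n)$ in total variation, the old variables in the new constraints are i.i.d.\ uniform on $[n]$. Their subgroups $K^\theta_v$ are then i.i.d.\ with law $\omega_n$, given $\G_n$ and $\theta$. By Claim~\ref{claim:pin}, with probability $1-o_\Theta(1)$ these variables are distinct, unpinned, and form a set that splits. The same holds if two more random old variables are included. Call this event $\mathcal E$. Every quantity that we compute is bounded by a constant times one plus the number of new constraints. So the complement of $\mathcal E$ contributes $o_\Theta(1)$ to each expectation, by the Cauchy--Schwarz inequality.

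\begin{proof}[Proof of Proposition~\ref{prop:upper}(b)]
The instance $\G(n,\lambda_n)$ is obtained from $\G_n$ by adding a Poisson number of random constraints with mean $d(1-1/k)+o(1)$. On $\mathcal E$, each new constraint $a$ lowers $\log|K^\theta|$ by $c(H_a;(K^\theta_v)_{v\in\partial a})$.

The instance $\G(n+1,\lambda_{n+1})$ is obtained from $\G_n$ by adding one variable $u$ and a Poisson number of constraints containing it, with mean $d+o(1)$. By permutation invariance we may put $u$ in the first position of each. For such a constraint $a$, let $U_{a,2},\dots,U_{a,k}$ be the subgroups $K_v^\theta$ of its old variables, and let $M_a=M(H_a;U_{a,2},\dots,U_{a,k})$. Given $y\in\Gamma$, the proportion of $z\in\prod_iU_{a,i}$ with $(y,z)\in H_a$ is $\exp(-c(H_a;1,U_{a,2},\dots,U_{a,k}))$ if $y\in M_a$, and zero otherwise. On $\mathcal E$, therefore, $\log|K^\theta|$ changes by
\[
\log\Big|\bigcap_aM_a\Big|-\sum_ac(H_a;1,U_{a,2},\dots,U_{a,k}).
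\]
Taking expectations and subtracting the first change from the second gives $\E\,\cB_d(\omega_n)+o_\Theta(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}(a)]
Extend $\G_n$ to $\G(n+2,\lambda_{n+1})$ by adding two variables $u,u'$, and let $K'$ be the pinned kernel of the larger instance. With probability $1-O(1/n)$, no constraint contains both $u$ and $u'$. Let $w,w'$ be distinct random unpinned old variables. On $\mathcal E$ we have $K'_w=K^\theta_w$ and $K'_{w'}=K^\theta_{w'}$. Also $K'_u=\bigcap_{a\ni u}M_a$, and likewise for $u'$. Thus, given $\G_n$ and $\theta$, the law of $(K'_u,K'_{u'},K'_w,K'_{w'})$ is
\[
T_d\omega_n\otimes T_d\omega_n\otimes\omega_n\otimes\omega_n,
\]
up to an error in total variation whose mean is $o_\Theta(1)$. It follows that
\[
\E\|T_d\omega_n-\omega_n\|^2=\pr[K'_u=K'_{u'}]-2\,\pr[K'_u=K'_w]+\pr[K'_w=K'_{w'}]+o_\Theta(1).
\]
The unpinned variables of the larger instance are exchangeable, so the three probabilities are equal.
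\end{proof}

\section{SAT threshold for coset constraints: proof of Theorem~\ref{thm:main}}\label{sec:sat}

\subsection{Satisfiability}

Parts (a) and (b) of the theorem follow from the next statement.

\begin{proposition}\label{prop:sat}
Let $N\in\cL$ be admissible. Suppose that $km/n\to d$ and $km'/n\to d'>d$, and that
\begin{equation}\label{eq:hyp}
\E\big[\log|K(\F(n,m'))|-\nu_N(\F(n,m'))\big]=o(n).
\end{equation}
Then $\viol(\F(n,m))/n\to0$ in probability. If $N$ is $2$-extendable, then $\F(n,m)$ is a.a.s.\ satisfiable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Since $d<\beta$, there are a $d'>d$ and an optimal fixed point $\pi$ at $d'$ supported on admissible subgroups. By Lemma~\ref{lem:supp}, the subgroup $N=N(\pi)$ is admissible and stable. So it is $2$-extendable if {\bf (E)} holds. Finally, \eqref{eq:tight} at density $d'$ gives~\eqref{eq:hyp}.
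\end{proof}

To prove the proposition we need a standard sparsity estimate.

\begin{lemma}\label{lem:sparse}
If $km/n\to d$, then there is a $\delta>0$ for which a.a.s.\ the following holds. Every nonempty set $A$ of at most $\delta n$ constraints of $\F(n,m)$ contains a constraint at most two of whose variables occur in other constraints of $A$.
\end{lemma}
\begin{proof}
Suppose that $|A|=s\le n/(2k)$ and that $A$ has no such constraint. Then at least $3s$ of its $ks$ positions hold a variable that occurs more than once in $A$. When the positions are exposed in order, at least $3s/2$ of them must repeat an earlier variable. Each does so with conditional probability at most $2ks/n$. Hence the expected number of such sets $A$ is at most
\[
\sum_{1\le s\le\delta n}\binom ms2^{ks}\Big(\frac{2ks}n\Big)^{3s/2}\le\sum_{1\le s\le\delta n}\big(C_0\sqrt{s/n}\big)^s,
\]
where $C_0$ depends only on $k$ and $d$. This is $o(1)$ for small $\delta$.
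\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sat}]
Let $\sigma$ witness the admissibility of $N$. Multiplying every variable and every coset on the left by $\sigma^{-1}$ does not change the subgroups $H_a$. So we may assume that $C_a=g_aH_a$ with $g_a\in N^k$ for every $a$.

Number the constraints of $\F'=\F(n,m')$ by $1,\dots,m'$, and let $\F(n,m)$ consist of the first $m$ of them. Choose $W$ attaining $\nu_N(\F')$, by a rule that does not depend on the order of the constraints. The constraints are then exchangeable given $W$. Since $W_v\supseteq N$ for all $v$, we have $C_a\in\cX_a$ for all $a$.

For $A\subseteq[m']$ and $a\notin A$, define
\begin{align*}
K_W(A)&=\{x\in W:\ x_{\partial b}\in H_b\text{ for all }b\in A\},\\
\Delta(a\mid A)&=\log|\cX_a|-\log[K_W(A):K_W(A\cup\{a\})].
\end{align*}
The index in this formula is the size of the orbit of $H_a\in\cX_a$ under $K_W(A)$. So $\Delta(a\mid A)$ is nonnegative and nondecreasing in $A$. It vanishes if $K_W(A)$ is transitive on $\cX_a$. Otherwise it is at least $\log(|\cX_a|/(|\cX_a|-1))\ge|\Gamma|^{-k}$.

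Let $\delta_j=\E\,\Delta(j\mid[j-1])$. By exchangeability, $\delta_{j+1}\ge\E\,\Delta(j+1\mid[j-1])=\delta_j$. The sum telescopes:
\[
\sum_{j=1}^{m'}\Delta(j\mid[j-1])=\log|K(\F')\cap W|-\exc(W)\le\log|K(\F')|-\nu_N(\F').
\]
Hence $(m'-m)\delta_m=o(n)$ by~\eqref{eq:hyp}, and so $\delta_m=o(1)$. Let $S$ be the set of $a\in[m]$ for which $K_W([m]\setminus\{a\})$ is not transitive on $\cX_a$. By exchangeability again,
\begin{equation}\label{eq:S}
\E|S|\le m\,\delta_m|\Gamma|^k=o(n).
\end{equation}

Let $x\in W$ and $a\in[m]\setminus S$. The coset $x_{\partial a}^{-1}C_a$ belongs to $\cX_a$. By transitivity it equals $y_{\partial a}H_a$ for some $y\in K_W([m]\setminus\{a\})$. Then $xy\in W$ satisfies $a$, and $(xy)_{\partial b}H_b=x_{\partial b}H_b$ for every other $b\in[m]$. Thus we can satisfy $a$ without changing whether any other constraint is satisfied. Doing this for each $a\notin S$ in turn shows that $\viol(\F(n,m))\le|S|$, and the first assertion follows from~\eqref{eq:S}.

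The same argument shows that $\F(n,m)$ is satisfiable as soon as some $x\in W$ satisfies the constraints in $S$. Suppose that $N$ is $2$-extendable. A.a.s.\ the conclusion of Lemma~\ref{lem:sparse} holds and $|S|\le\delta n$. On this event we show by induction on $|A|$ that every $A\subseteq S$ has a solution in $N^n\subseteq W$. Choose $a\in A$ as in the lemma, and solve $A\setminus\{a\}$ in $N^n$. This prescribes at most two variables of $a$. The set $C_a\cap N^k=g_a(H_a\cap N^k)$ projects onto $N\times N$ in every pair of coordinates. So the remaining variables of $a$ can be given values in $N$ that satisfy $a$.
\end{proof}

\subsection{Unsatisfiability}

Suppose that $km/n\to d>\beta$, and fix $\beta<d_0<d_1<d$. We use $\lambda_n$, $\G_n$, $\omega_n$ and $Z_n$ from Section~\ref{sec:kernel}, with $d_0$ in place of $d$. Let $\cI\subseteq\cL$ be the set of inadmissible subgroups. The optimal fixed points at $d_0$ form a compact set, and each of them gives positive mass to $\cI$. So there is a $\rho>0$ such that each gives $\cI$ mass at least $2\rho$. Fix $\delta\in(0,1/2)$ with $d_0\le(1-\delta)^{k-1}d_1$.

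\begin{claim}\label{claim:frozen}
For every $\eps>0$ there is a $\Theta$ such that, for all large $n$, some integer $n'\in[(1-\delta)n,n)$ satisfies $\pr[\omega_{n'}(\cI)<\rho]\le\eps$.
\end{claim}
\begin{proof}
By~\eqref{eq:tight}, we have $Z_n=n\Phi(d_0)+o(n)$ for fixed $\Theta$. By Proposition~\ref{prop:upper}(b), the average of $\E\,\cB_{d_0}(\omega_{n'})-\Phi(d_0)$ over $n'\in[(1-\delta)n,n)$ is therefore $o_\Theta(1)$. Let
\[
\psi(\pi)=\|T_{d_0}\pi-\pi\|+|\cB_{d_0}(\pi)-\Phi(d_0)|.
\]
Using $|y|=2y_+-y$, together with~\eqref{eq:plus} and Proposition~\ref{prop:upper}(a), we see that the average of $\E\,\psi(\omega_{n'})$ is $o_\Theta(1)$ as well. The continuous function $\psi$ vanishes only at optimal fixed points. It is thus bounded away from zero on the compact set $\{\pi:\pi(\cI)\le\rho\}$. The claim follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
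Fix $\eps>0$, and take $\Theta$ and $n'$ from Claim~\ref{claim:frozen}. Put $\lambda=d_1/(kn^{k-1})$ and $s=\lfloor(d-d_1)n/(2k)\rfloor$. A.a.s.\ $\G(n,\lambda)$ has at most $m-s$ constraints. Also $\lambda_{n'+1}\le\lambda$ by the choice of $\delta$. We can therefore couple so that a.a.s.\ $\F(n,m)$ contains $\G_{n'}$, on the variables $[n']$, together with $s$ further random constraints on $[n]$ that are independent of $\G_{n'}$ and $\theta$.

Condition on $\G_{n'}$ and $\theta$, and suppose that $\omega_{n'}(\cI)\ge\rho$ and that $\G_{n'}$ has at most $m$ constraints. Write $K=K^\theta(\G_{n'})$, and let $x\in\Gamma^{n'}$. By the pigeonhole principle there are $N\in\cI$ and $\sigma\in\Gamma$ such that at least $\rho'n$ variables $v$ have $K_v=N$ and $x_v=\sigma$, where $\rho'=\rho/(2|\cL||\Gamma|)$. Every member of $xK$ takes values in $\sigma N$ on these variables. As $N$ is inadmissible, some $C\in\supp\mu$ is disjoint from $(\sigma N)^k$. A constraint with coset $C$ on $k$ of these variables is violated by every member of $xK$. For large $n$, a random constraint is of this kind with probability at least
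\[
p=\tfrac12(\rho')^k\min_{C\in\supp\mu}\mu(C).
\]
By the Chernoff bound, except with probability $e^{-ps/8}$, every member of $xK$ violates at least $ps/2$ of the further constraints.

The coset $xK$ is determined by $x_1,\dots,x_\theta$ and by the cosets $x_{\partial a}H_a$ for $a$ in $\G_{n'}$. We have $x_{\partial a}H_a=C_a$ whenever $x$ satisfies $a$. So the assignments violating at most $\gamma n$ constraints of $\G_{n'}$ lie in at most
\[
|\Gamma|^\Theta\sum_{i\le\gamma n}\binom mi|\Gamma|^{ki}
\]
cosets of $K$. Choose $\gamma>0$ so small that, for large $n$, the sum over $i$ is at most $e^{ps/16}$ and $\gamma n<ps/2$. This choice does not depend on $\eps$ or $\Theta$. A union bound over these cosets gives
\[
\pr[\viol(\F(n,m))\le\gamma n]\le\eps+|\Gamma|^\Theta e^{-ps/16}+o(1)=\eps+o(1).
\]
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{SAT threshold for rings: proof of Theorem~\ref{thm:rings}}\label{sec:rings}

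We first relate {\bf (R1)} to the formulation in~\cite{GM}. There, a decreasing sequence of ideals is defined by $I_0=\bigcap_rrR$ and $I_\ell=\bigcap_rr\big(\bigcap_s(I_{\ell-1}:s)\big)$, where $r$ and $s$ range over $\supp P$. The linear regime is the case in which every $I_\ell$ contains $\supp Q$. Suppose this holds, let $I$ be the eventual value of the sequence, and let $J=\bigcap_s(I:s)$. Then $I\subseteq rJ\subseteq I$ for every $r\in\supp P$, which is {\bf (R1)}. Conversely, if $I$ and $J$ are as in {\bf (R1)}, then $I\subseteq I_\ell$ for all $\ell$ by induction.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Take $\Gamma=(R,+)$, and let $\cL$ be the set of ideals. For $H=\{x\in R^k:\sum_ir_ix_i=0\}$ we have
\[
c(H;U_1,\dots,U_k)=\log\Big|\sum_{i=1}^kr_iU_i\Big|,\qquad M(H;U_2,\dots,U_k)=\Big\{y\in R:\ r_1y\in\sum_{i=2}^kr_iU_i\Big\}.
\]
An intersection of $\Po(d)$ samples from $\hat\pi$ contains an ideal $J'$ with probability $\exp(-d\,\hat\pi\{V:V\not\supseteq J'\})$. Hence $T_d\pi=\pi$ is equivalent to~\eqref{eq:ringfp}, and at a fixed point $\cB_d$ is given by~\eqref{eq:ringB}. Part (a) is Theorem~\ref{thm:kernel} for the homogeneous system.

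For part (b), condition {\bf (R1)} ensures that each equation has a solution, and so defines a coset. Admissibility is then~\eqref{eq:ringadm}. To verify {\bf (E)}, let $N$ be stable and let $r,r'\in\supp P$. Stability for the coefficients $(r,r',\dots,r')$ gives $rN\subseteq r'N$. So $rN$ is the same for all $r\in\supp P$. Since $k\ge3$, any values in $N$ of two variables of a homogeneous equation can be cancelled by a value in $N$ of a third. Thus $N$ is $2$-extendable. (This argument applies equally to any finite module over any ring.) The stated threshold now follows from Theorem~\ref{thm:main} and monotonicity in $m$.

Every assignment is constant on at least $n/|R|$ variables. By {\bf (R2)} it therefore violates a random equation with probability at least some constant $p>0$. The expected number of solutions is at most $|R|^n(1-p)^m$, which tends to zero when $m/n$ is a large constant. Hence $\beta<\infty$.

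Finally, suppose that $km'/n\to d'<d_k$. By Theorem~\ref{thm:field} for $\FF_2$, the $0/1$ incidence matrix of the $m'$ equations and the $n$ variables a.a.s.\ has full row rank over $\FF_2$. Indeed, a matrix of smaller rank gives an unsatisfiable system with probability at least $1/2$. A nonzero maximal minor yields an injection $a\mapsto v(a)\in\partial a$.

Let $I$ and $J$ be as in {\bf (R1)}. Then $J$ is admissible, with $\sigma=0$, and $2$-extendable. Given $W\in\cL^n$, put $W'_v=W_v+J$ and $\Sigma_a=\sum_{v\in\partial a}r_{a,v}W_v$, where $r_{a,v}$ is the coefficient of $x_v$ in $a$. Passing from $W$ to $W'$ replaces $\Sigma_a$ by $\Sigma_a+I$. Multiplication by $r_{a,v(a)}$ maps $W'_{v(a)}/W_{v(a)}$ onto $(\Sigma_a+I)/\Sigma_a$. Therefore
\[
\exc(W')-\exc(W)=\sum_v\log[W'_v:W_v]-\sum_a\log[\Sigma_a+I:\Sigma_a]\ge0.
\]
So a.a.s.\ $\nu_J(\F(n,m'))$ equals the unrestricted maximum of the excess. By~\eqref{eq:tight}, this gives~\eqref{eq:hyp} with $N=J$. Proposition~\ref{prop:sat} shows that the system is a.a.s.\ satisfiable at every density below $d'$. By Theorem~\ref{thm:main}(c) we get $\beta\ge d'$, and hence $\beta\ge d_k$.
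\end{proof}

\begin{proof}[Proof of Example~\ref{ex:XY}]
Let $V=\FF_qX+\FF_qY$. Comparing terms of degree two shows that the system is solvable in $R$ if and only if it is solvable in $V$. Multiplication is a nondegenerate pairing $V\times V\to\FF_qXY$. We apply Theorem~\ref{thm:main} with $\Gamma=V$ and with $\cL$ the set of subspaces. Condition {\bf (E)} holds as above.

For a distribution $\pi$, let $z=\pr[r_1U_1=0]$. Then $T_d\pi$ is the law of the common annihilator in $V$ of $\Po(dz^{k-1})$ independent samples from $P$. The expected dimension of the common annihilator of $\Po(y)$ samples is $D(y)$, and one more sample lowers this dimension with probability $-D'(y)$. Thus $\cB_d(\pi)=\varphi_d(z)\log q$, and the fixed points correspond to the roots of $z=1+D'(dz^{k-1})$. One root is $z=0$. Moreover
\[
\varphi_d'(z)=d(k-1)z^{k-2}\big(1+D'(dz^{k-1})-z\big)\qquad\text{and}\qquad\varphi_d'(1)<0.
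\]
So the maximum of $\varphi_d$ on $[0,1]$ is attained at a root. Since $|\supp Q|\ge2$, a subspace $N$ is admissible exactly when $rN\ne0$ for every $r\in\supp P$. A fixed point is therefore supported on admissible subspaces exactly when $z=0$. The formula for $\beta$ follows.
\end{proof}

\end{document}
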